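# Cartan calculus for stable forms on supermanifolds, by substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Voronov's Cartan calculus for mixed and stable forms on supermanifolds, in all degrees. A mixed form is a function of a supermatrix. We show that, after one stabilization, contraction with a vector is the substitution of a row, and multiplication by a covector is the substitution of a column. The Clifford relations then follow from two facts: a form vanishes when an even additional row or an even column is repeated, and it is affine in a corner entry. The Leibniz rule and the homotopy identity follow in a few lines.

## 1. Introduction

**What is known.** Voronov and Zorich defined forms of degree $r|s$ on a supermanifold for $r\ge0$. Their Cartan calculus is developed in [V0]; see also [B, §2.2]. For the special case of integral forms, see [EHN, Appendix A].

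Voronov [V1] extended the complex to negative degrees by means of *mixed* and *stable* forms. In [V2] (see also [V3]) he established its Cartan calculus: operators $e(u)$ and $e(\alpha)$, their stability and Clifford relations, the Leibniz rule, and the homotopy identity. I know of no other proof in this generality. The later treatments [SV, ES] of Voronov–Zorich forms leave the stable construction aside.

The proof in [V2] expands compositions of operators in coordinates, separately for stability, for each Clifford relation, and for the homotopy identity. Several of these calculations are omitted as similar to others. That the operators preserve forms is deduced from the differential and a duality argument. Remark 1.3 of [V2] observes that either operator can be made a substitution in a suitable range of degrees, while the other remains complicated. It concludes that "a certain portion of tedious calculations is unavoidable".

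**What is new.** The theorem is Voronov's, and the contribution here is the proof. We show that both operators are substitutions, simultaneously and in every degree:
$$e(u)=I_u\,\sigma,\qquad e(\alpha)=E_\alpha\,\sigma .$$
Here $\sigma$ is the stabilization map, $I_u$ substitutes a row, and $E_\alpha$ substitutes a column. This gives a direct algebraic proof that the operators preserve forms, and it replaces all the expansions just listed. The differential equations defining forms are handled once, in Lemma 1.

Section 3 proves Theorems 1.3, 1.4, 2.1 and 2.2 of [V2], which are all the theorems proved there. The proof in [V2] also imports foundational results from [V1]. The appendix reproves those that enter the statement, so that only standard superalgebra is assumed.

**Borrowed ideas.** Lemma 1 is a super version of the classical fact that null Lagrangians are affine along rank-one directions; see [BCO]. We remove signs by the "even rules" principle [DM]. A version of formula (7) appears in [V2] as a by-product of the Clifford calculation. Here it is the starting point.

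## 2. Definitions and statement

A tilde denotes parity, derivatives are left derivatives, and repeated indices are summed. All objects may depend on auxiliary Grassmann parameters. Matrices are even supermatrices. A row or column appended to a matrix becomes the last one of its parity. We use the standard properties of the Berezinian, including $\operatorname{Ber}(1+yz)=\operatorname{Ber}(1+zy)$ for rectangular $y,z$.

### Mixed forms

Let $\dim V=n|m$. Consider matrices
$$P=(P_i{}^K)=\begin{pmatrix}\mathsf p\\ \mathsf w\end{pmatrix}$$
whose $p|q$ columns are covectors on $V\oplus\mathbb R^{r|s}$. The $n|m$ rows of $\mathsf p$ are indexed by $A,B$. The $r|s$ rows of $\mathsf w$ are called *additional*. The indices $i,j$ run over all rows, and $\partial^i_K=\partial/\partial P_i{}^K$.

Call $P$ *admissible* if its odd columns are independent and its odd additional rows are independent. This depends only on the odd–odd block of $P$ modulo nilpotents. A *row operation* is a matrix $G=\begin{pmatrix}1&*\\0&g\end{pmatrix}$ with $g\in GL(r|s)$.

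A *mixed form* $L\in\Lambda^{r|s}_{p|q}$ is a smooth function of admissible $P$, with values in $\operatorname{Ber}V^*$, such that
$$L(GPh)=\operatorname{Ber}G\cdot L(P)\cdot\operatorname{Ber}h \tag{1}$$
for all row operations $G$ and all $h\in GL(p|q)$, and
$$\bigl(\partial^i_K\partial^j_N+(-1)^{\tilde\imath\tilde\jmath+(\tilde\imath+\tilde\jmath)\tilde N}\,\partial^j_K\partial^i_N\bigr)L=0. \tag{2}$$
A basis of $V$ identifies the values of $L$ with scalars. By (1), $L$ is skew-symmetric in the even columns and in the even additional rows.

### Stabilization

The map $\sigma_{k|l}:\Lambda^{r|s}_{p|q}\to\Lambda^{r+k|s+l}_{p+k|q+l}$ is defined by
$$(\sigma_{k|l}L)\begin{pmatrix}P&a\\b&c\end{pmatrix}=L(P-ac^{-1}b)\operatorname{Ber}c \tag{3}$$
on the dense set where the square block $c$ of size $k|l$ is invertible. This function extends uniquely to a form. The maps $\sigma_{k|l}$ are isomorphisms, and $\sigma_{k|l}\sigma_{k'|l'}=\sigma_{k+k'|l+l'}$ ([V1]; see A.1 for a proof). *Stable forms* are mixed forms identified along these isomorphisms. We write $\sigma=\sigma_{1|0}$.

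### The operators

Let $u=u^Ae_A\in V$ and $\alpha=e^A\alpha_A\in V^*$, so that $\langle u,\alpha\rangle=u^A\alpha_A$. For $L\in\Lambda^{r|s}_{p|q}$, a new even row $b$ and a new even column $a$, Voronov defines
$$
\begin{aligned}
(e(\alpha)L)\begin{pmatrix}P\\b\end{pmatrix}&=(-1)^{r+\tilde\alpha\tilde A}\,\alpha_A\,b^K\,\partial^A_KL(P),\\
(e(u)L)\begin{pmatrix}P&a\end{pmatrix}&=(-1)^r\,u^A\bigl(a_A-(-1)^{\tilde\imath\tilde K}P_A{}^K a_i\,\partial^i_K\bigr)L(P).
\end{aligned}\tag{4}
$$

On a supermanifold $M$ we take $V=T_xM$ and let forms depend on $x$. Put $\partial_A=\partial/\partial x^A$. The differential and the Lie derivative along a vector field $X$ are, in coordinates,
$$
\begin{aligned}
(\bar dL)\begin{pmatrix}P\\b\end{pmatrix}&=(-1)^{r+\tilde A\tilde K}\,b^K\,\partial_A\partial^A_KL(P),\\
\delta_X&=X^A\partial_A-(-1)^{\tilde A\tilde X}(\partial_AX^B)P_B{}^K\partial^A_K+(-1)^{\tilde A(\tilde X+1)}(\partial_AX^A).
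\end{aligned}\tag{5}
$$
Ordinary differential forms are taken in the skew-commutative convention: $dx^A$ has parity $\tilde A$, and $df=dx^A\,\partial_Af$.

Finally, a *straight* (Voronov–Zorich) $r|s$-form is a function $\ell(v)$ of a matrix whose $r|s$ rows $v_F$ are vectors, the odd ones being independent. It satisfies (2) and $\ell(gv)=\operatorname{Ber}g\cdot\ell(v)$. The space $\Lambda^{r|s}_{n|m}$ is identified with the straight $r|s$-forms by
$$(TL)(v)=L\begin{pmatrix}1\\v\end{pmatrix}$$
([V1]; see A.3). The operators of [V0] on straight forms are
$$i_u=(-1)^{r-1}u^A\frac{\partial}{\partial v_r{}^A},\qquad
e_\alpha=(-1)^r\Bigl(v_{r+1}^A\alpha_A-(-1)^{\tilde\alpha\tilde F}v_F{}^A\alpha_A\,v_{r+1}^B\frac{\partial}{\partial v_F{}^B}\Bigr). \tag{6}$$
The sign in $e_\alpha$ is that of [B, (2.2.9)]. The arXiv text of [V2] has an extra factor $(-1)^{\tilde B}$ in the second term. This is a misprint: on $\mathbb R^{1|1}$, with $v_F=(x_F,\theta_F)$ and $\alpha=dx$, it would send the form $\theta_1$ to $-(x_2\theta_1+x_1\theta_2)$, which is not skew-symmetric.

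**Theorem (Voronov).** *The following hold in all degrees, for homogeneous vectors, covectors and vector fields of either parity.*

**(a) Stability.** *Formulas (4) define basis-independent maps $e(\alpha):\Lambda^{r|s}_{p|q}\to\Lambda^{r+1|s}_{p|q}$ and $e(u):\Lambda^{r|s}_{p|q}\to\Lambda^{r|s}_{p+1|q}$. They commute with every $\sigma_{k|l}$.*

**(b) Clifford relations.**
$$
\begin{aligned}
e(u)e(u')+(-1)^{\tilde u\tilde u'}e(u')e(u)&=0,\\
e(\alpha)e(\alpha')+(-1)^{\tilde\alpha\tilde\alpha'}e(\alpha')e(\alpha)&=0,\\
e(u)e(\alpha)+(-1)^{\tilde u\tilde\alpha}e(\alpha)e(u)&=\langle u,\alpha\rangle\,\sigma.
\end{aligned}
$$
*In particular, ordinary differential forms act on mixed forms, with $dx^A$ acting as $e(dx^A)$.*

**(c) Leibniz rule and homotopy identity.** *For an ordinary $k$-form $\omega$ and a vector field $X$,*
$$\bar d(\omega L)=d\omega\,L+(-1)^k\omega\,\bar dL,\qquad \bar d\,e(X)+e(X)\,\bar d=\delta_X\,\sigma .$$

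**(d) Straight forms.** *On $\Lambda^{r|s}_{n|m}$ we have $Te(\alpha)=e_\alpha T$. If $r>0$, then also $T\sigma^{-1}e(u)=i_uT$.*

On stable forms $\sigma$ is the identity. They therefore form a Clifford module and a differential graded module over ordinary forms, and $\bar d\,e(X)+e(X)\,\bar d=\delta_X$ holds in all positive, zero and negative degrees.

## 3. Proof

The operators $e(u)$, $e(\alpha)$, $\delta_X$, $i_u$ and $e_\alpha$ have the parity of their argument and are linear in it over Grassmann constants. We may multiply each odd argument by a new odd constant and cancel that constant at the end. Moving the constants to the left produces exactly the signs in (b). So **we assume that $u,u',\alpha,\alpha',X$ are even.**

### Step 1. Forms are affine along rank-one lines

Let $D_Z=Z_i{}^K\partial^i_K$ denote the derivative in the direction of a matrix $Z$. If $a$ is an even column and $b$ is an even row, the odd–odd block of $ab$ has nilpotent entries. Hence $P+tab$ is admissible whenever $P$ is.

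**Lemma 1.** *Equations (2) hold if and only if $L(P+tab)$ is affine in $t$ for all admissible $P$, all even columns $a$ and all even rows $b$.*

*Proof.* For constant even columns $a,a'$ and even rows $b,b'$,
$$D_{ab}D_{a'b'}+D_{a'b}D_{ab'}=a'_j\,b'^N a_i\,b^K\bigl(\partial^i_K\partial^j_N+(-1)^{\tilde\imath\tilde\jmath+(\tilde\imath+\tilde\jmath)\tilde N}\partial^j_K\partial^i_N\bigr).$$
The sign comes from reversing the product $a_i\,b'^Na'_j$. Thus (2) says that the left side always annihilates $L$. This is the polarization, in $a$ and in $b$, of the condition $D_{ab}^2L=0$. ∎

For $k|l=1|0$, the right side of (3) is $c\,L(P-c^{-1}ab)$. So Lemma 1 gives
$$(\sigma L)\begin{pmatrix}P&a\\b&c\end{pmatrix}=c\,L(P)-D_{ab}L(P), \tag{7}$$
first for invertible $c$, and then for all $c$ by continuity.

### Step 2. Two substitutions, and the proof of (a)

Regard $u$ as a row and $\alpha$ as a column, both extended by zeros in all additional positions. Then $u\alpha=\langle u,\alpha\rangle$, and $uP$ is the row of pairings of $u$ with the columns of $\mathsf p$. Define
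$$(I_u\Phi)(P)=(-1)^r\,\Phi\begin{pmatrix}P\\uP\end{pmatrix},\qquad (E_\alpha\Phi)(P)=(-1)^r\,\Phi\begin{pmatrix}P&\alpha\end{pmatrix},$$
for $\Phi\in\Lambda^{r+1|s}_{p|q}$ and $\Phi\in\Lambda^{r|s}_{p+1|q}$ respectively. In both cases $r$ is the number of even additional rows of $P$.

For even $u$ and $\alpha$, the definitions (4) read
$$
\begin{aligned}
(e(\alpha)L)\begin{pmatrix}P\\b\end{pmatrix}&=(-1)^rD_{\alpha b}L(P)&&=(-1)^{r+1}(\sigma L)\begin{pmatrix}P&\alpha\\b&0\end{pmatrix},\\
(e(u)L)\begin{pmatrix}P&a\end{pmatrix}&=(-1)^r\bigl(ua-D_{a(uP)}\bigr)L(P)&&=(-1)^r(\sigma L)\begin{pmatrix}P&a\\uP&ua\end{pmatrix},
\end{aligned}
$$
where the second equalities are (7). In other words,
$$e(\alpha)=E_\alpha\sigma,\qquad e(u)=I_u\sigma. \tag{8}$$

**Lemma 2.** *$I_u$ and $E_\alpha$ take forms to forms and commute with every $\sigma_{k|l}$.*

*Proof.* For a row operation $G$ we have $G\alpha=\alpha$, and $uG-u$ vanishes outside the additional positions. So (1) follows from
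$$\begin{pmatrix}GPh\\uGPh\end{pmatrix}=\begin{pmatrix}G&0\\uG-u&1\end{pmatrix}\begin{pmatrix}P\\uP\end{pmatrix}h,\qquad
\begin{pmatrix}GPh&\alpha\end{pmatrix}=G\begin{pmatrix}P&\alpha\end{pmatrix}\begin{pmatrix}h&0\\0&1\end{pmatrix}.$$
Replacing $P$ by $P+tab$ changes the argument of $\Phi$ by $t\binom{a}{ua}b$ or by $t\,a\,(b\ \ 0)$. So (2) follows from Lemma 1.

Now let $Q=\begin{pmatrix}P&a\\b&c\end{pmatrix}$, with $c$ invertible of size $k|l$, and put $S=P-ac^{-1}b$. Moving the substituted row or column past the $k$ new even ones turns the sign $(-1)^{r+k}$ into $(-1)^r$. Hence
$$
\begin{aligned}
(I_u\sigma_{k|l}\Phi)(Q)&=(-1)^r(\sigma_{k|l}\Phi)\begin{pmatrix}P&a\\uP&ua\\b&c\end{pmatrix}=(-1)^r\,\Phi\begin{pmatrix}S\\uS\end{pmatrix}\operatorname{Ber}c,\\
(E_\alpha\sigma_{k|l}\Phi)(Q)&=(-1)^r(\sigma_{k|l}\Phi)\begin{pmatrix}P&\alpha&a\\b&0&c\end{pmatrix}=(-1)^r\,\Phi\begin{pmatrix}S&\alpha\end{pmatrix}\operatorname{Ber}c .
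\end{aligned}
$$
The right sides are $(\sigma_{k|l}I_u\Phi)(Q)$ and $(\sigma_{k|l}E_\alpha\Phi)(Q)$. ∎

The maps $I_u$, $E_\alpha$ and $\sigma$ involve no choice of basis. So (8) and Lemma 2 prove (a).

### Step 3. Proof of (b)

By (8) and Lemma 2, $e(u)^2=I_u^2\sigma^2$ and $e(\alpha)^2=E_\alpha^2\sigma^2$. The operator $I_u^2$ evaluates a form on a matrix with two equal even additional rows. The operator $E_\alpha^2$ evaluates it on a matrix with two equal even columns. Both therefore vanish, and polarization gives the first two relations.

The two mixed substitutions differ only in sign and in the corner entry. By (7),
$$
\begin{aligned}
(E_\alpha I_u\sigma L)(P)&=(\sigma L)\begin{pmatrix}P&\alpha\\uP&u\alpha\end{pmatrix}=u\alpha\,L(P)-D_{\alpha uP}L(P),\\
(I_uE_\alpha\sigma L)(P)&=-(\sigma L)\begin{pmatrix}P&\alpha\\uP&0\end{pmatrix}=D_{\alpha uP}L(P).
\end{aligned}\tag{9}
$$
Applying $\sigma$ turns the left sides into $e(\alpha)e(u)L$ and $e(u)e(\alpha)L$. Adding gives the third relation.

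### Step 4. Proof of (c)

We can now argue as for classical differential forms. Work in a chart. The operators $\partial_A$ preserve (1) and (2), commute with $\sigma_{k|l}$, and supercommute with $e(dx^B)$. Comparing (4) with (5) gives
$$\bar d=e(dx^A)\,\partial_A. \tag{10}$$
In particular, $\bar d$ takes forms to forms and commutes with every $\sigma_{k|l}$.

From (10), the product rule and (b) we get
$$\bar d(fL)=e(df)L+f\,\bar dL,\qquad \bar d\,e(dx^B)=-e(dx^B)\,\bar d .$$
This proves the Leibniz rule for $\omega=f\,dx^{A_1}\cdots dx^{A_k}$, and hence for every $\omega$.

For a square matrix $J$ of size $n|m$, extended by zeros, put $\rho(J)=\operatorname{str}J-D_{JP}$. Then (5) says
$$\delta_X=X^A\partial_A+\rho(J),\qquad J_A{}^B=\partial_AX^B .$$
Since $\operatorname{str}(\alpha u)=u\alpha$, the first line of (9) gives
$$e(\alpha)e(u)=\sigma\rho(\alpha u). \tag{11}$$
This also holds when $\alpha$ and $u$ are both odd: apply it to $\alpha\lambda$ and $\mu u$, with new odd constants $\lambda,\mu$, and cancel $\lambda\mu$.

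The matrix $J$ is the sum over $A$ of the column $dx^A$ times the row $\partial_AX=(\partial_AX^B)$. Using (10), then (b) and (11), we obtain
$$
\begin{aligned}
\bar d\,e(X)+e(X)\,\bar d
&=\bigl(e(dx^A)e(X)+e(X)e(dx^A)\bigr)\partial_A+e(dx^A)\,e(\partial_AX)\\
&=\sigma X^A\partial_A+\sigma\rho(J)=\sigma\,\delta_X .
\end{aligned}
$$
Finally, $\sigma\delta_X=\delta_X\sigma$, because (3) commutes with changes of coordinates. This proves (c).

### Step 5. Proof of (d)

Put $\ell=TL$. If $r>0$, then $\sigma^{-1}e(u)L=I_uL$ by (8) and Lemma 2, and
$$(TI_uL)(v)=(-1)^{r-1}\ell\begin{pmatrix}v\\u\end{pmatrix}.$$
The function $\ell$ is affine in its last even row by Lemma 1, and it changes sign with that row. It is therefore linear in that row, so the right side is $i_u\ell$.

Next, (1) and $\operatorname{Ber}(1+t\alpha b)=1+t\,b\alpha$ give, for small $t$,
$$L\begin{pmatrix}1+t\alpha b\\v\end{pmatrix}=(1+t\,b\alpha)\;\ell\bigl(v(1+t\alpha b)^{-1}\bigr).$$
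Differentiate at $t=0$ and multiply by $(-1)^r$:
$$(Te(\alpha)L)\begin{pmatrix}v\\b\end{pmatrix}=(-1)^r\,(b\alpha-D_{v\alpha b})\,\ell(v).$$
This is $e_\alpha\ell$ with $v_{r+1}=b$. The theorem is proved. ∎

## Appendix. The foundational results

The following facts are due to Voronov [V1] and are taken as known in [V2]. Section 3 uses only A.1, whose proof depends only on Lemma 1.

### A.1. Stabilization

*Formula (3) defines isomorphisms, and $\sigma_{k|l}\sigma_{k'|l'}=\sigma_{k+k'|l+l'}$.*

*Proof.* The restriction $(R\Phi)(P)=\Phi(\operatorname{diag}(P,1))$ maps $\Lambda^{r+k|s+l}_{p+k|q+l}$ to $\Lambda^{r|s}_{p|q}$. By (1) and the factorization
$$\begin{pmatrix}P&a\\b&c\end{pmatrix}=\begin{pmatrix}1&ac^{-1}\\0&1\end{pmatrix}\begin{pmatrix}P-ac^{-1}b&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&c\end{pmatrix}, \tag{12}$$
every form $\Phi$ is given by (3) with $L=R\Phi$. So $R$ is injective. Restrictions compose, so all claims follow once $R$ is shown to be surjective for $k|l=1|0$ and $0|1$. Given $L$, let $\Phi$ be the function (3). We show that it extends to a form.

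*Extension and column covariance.* An admissible matrix whose last row is nonzero modulo nilpotents can be written, locally smoothly, as $\begin{pmatrix}P&a\\0&1\end{pmatrix}h$. Assign to it the value $L(P)\operatorname{Ber}h$. Two decompositions differ by a factor $\begin{pmatrix}h_1&*\\0&1\end{pmatrix}$, which replaces $P$ by $Ph_1$. So the value is well defined. It is covariant in the columns by construction, and it agrees with (3) by (12). For $k|l=0|1$ this covers all admissible matrices. For $k|l=1|0$, the right side of (7) extends $\Phi$ to all of them. By continuity, it suffices to check the remaining identities generically.

*Row covariance.* A generic row operation is a product
$$\begin{pmatrix}G&*\\0&g\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix},$$
where $G$ is a row operation and $y$ vanishes outside the additional positions. The first factor multiplies $P-ac^{-1}b$ by $G$ and $c$ by $g$, which gives (1) for that factor. For the second factor, column covariance lets us take the argument $\begin{pmatrix}P&a\\0&1\end{pmatrix}$. Since $1+ay$ is a row operation,
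$$\Phi\begin{pmatrix}P&a\\yP&1+ya\end{pmatrix}=L\bigl((1+ay)^{-1}P\bigr)\operatorname{Ber}(1+ya)=L(P),$$
as required.

*Equations (2).* Row and column operations preserve rank-one lines. By (12), it suffices to check Lemma 1's condition near $t=0$ on lines through $\operatorname{diag}(P,1)$. Take the direction $\binom{a}{a'}(b\ \ b')$, an even column times an even row, and put $\kappa=b'a'$. By (3) and Lemma 1,
$$
\begin{aligned}
\Phi\begin{pmatrix}P+tab&tab'\\ta'b&1+ta'b'\end{pmatrix}
&=(1+t\kappa)\,L\Bigl(P+\frac{t}{1+t\kappa}\,ab\Bigr)\\
&=(1+t\kappa)L(P)+t\,D_{ab}L(P).
\end{aligned}
$$
This is affine in $t$. ∎

### A.2. The differential

*We have $\bar d^{\,2}=0$, and $\bar d$ does not depend on the chart.*

*Proof.* By Step 4, $\bar d$ anticommutes with $e(dx^A)$. It also commutes with $\partial_A$. So (10) gives $\bar d^{\,2}=-\bar d^{\,2}$.

Let $y^B$ be other coordinates, with $Y_B=\partial/\partial y^B$. By (10), their differential is $\bar d_y=e(dy^B)\,\delta_{Y_B}$. Part (c), proved in the chart $x$, gives
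$$\bar d_y\,\sigma=e(dy^B)\bigl(\bar d_x\,e(Y_B)+e(Y_B)\,\bar d_x\bigr)=\mathcal N\bar d_x-\bar d_x\mathcal N,\qquad \mathcal N=e(dy^B)\,e(Y_B).$$
The operator $\mathcal N$ is a sum over dual bases, so it does not depend on $y$. Since $\sigma$ is surjective, $\bar d_y$ does not depend on $y$ either. ∎

### A.3. Straight forms

*The map $T$ is an isomorphism.*

*Proof.* By (1), $L(P)=(TL)(\mathsf w\mathsf p^{-1})\operatorname{Ber}\mathsf p$ on a dense set, so $T$ is injective.

Given a straight form $\ell$, apply A.1 with the roles of rows and columns exchanged and with $k|l=n|m$. It extends $\ell(v-ac^{-1}b)\operatorname{Ber}c$ to a function $\Psi\begin{pmatrix}v&a\\b&c\end{pmatrix}$, defined whenever the odd rows are independent and the odd columns of $\binom ac$ are independent. This function is affine along rank-one lines. It is covariant in all rows and in the last $n|m$ columns. Hence
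$$L(P)=\Psi\begin{pmatrix}0&\mathsf w\\-1&\mathsf p\end{pmatrix}$$
is a mixed form, and $TL=\ell$. ∎
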